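\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{conjecture}[theorem]{Conjecture}

\numberwithin{equation}{section}

\newcommand{\Soul}{\Sigma}
\newcommand{\ra}{\rightarrow}
\newcommand{\lb}{\langle}
\newcommand{\rb}{\rangle}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\RN}{R^{\nabla}}
\newcommand{\Gr}{\mathrm{Gr}}

\begin{document}

\title{Tubes about souls in $S^n\times\R^k$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the weak Hopf conjecture of Gromoll and Tapp for all odd $n$ and all $k\geq 2$.
For each even $n$, we prove it for round souls in infinitely many codimensions.
\end{abstract}
\maketitle

\section{Introduction}\label{intro}

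A complete open manifold $N^{n+k}$ of nonnegative sectional curvature is diffeomorphic to the normal bundle of its
soul $\Soul^n$~\cite{CG}. For small $r$, the boundary $S_r$ of the tube of radius $r$ about $\Soul$ is a smooth convex
hypersurface, so it is nonnegatively curved as well~\cite{GW}. We fix $r_0$, less than the normal injectivity radius of
$\Soul$, such that this holds for all $r\in(0,r_0)$.

Sometimes $S_r$ is positively curved, as it is for the natural metrics on the nontrivial plane bundles over $S^2$.
Our main theorem gives three obstructions.

\begin{theorem}\label{main}
Let $n\geq 1$ and $k\geq 2$. In each of the following cases, every tube $S_r$ with $r\in(0,r_0)$ has a plane of zero
curvature.
\begin{itemize}
\item[(a)] $n$ is odd.
\item[(b)] $k\geq 3$ and $\Soul$ is not simply connected.
\item[(c)] $\Soul$ is a round sphere with trivial normal bundle, $k$ is odd, and the largest power of $2$ which divides
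$n$ occurs in the binary expansion of $k$.
\end{itemize}
\end{theorem}

The motivation is the following problem, which Gromoll and Tapp posed after classifying the nonnegatively curved metrics
on $S^2\times\R^2$.

\begin{conjecture}[Weak Hopf Conjecture~\cite{GT}]\label{conj}
For no complete metric of nonnegative curvature on $S^n\times\R^k$, $k\geq2$, is a small tube about the soul positively
curved.
\end{conjecture}

Part (a) proves the conjecture for every odd $n$, with no assumption on the metric. Part (b) proves its analogue for
$\RP^n\times\R^k$ when $k\geq 3$. The normal bundle of a round soul of $S^n\times\R^k$ is stably trivial, hence trivial
when $k>n$. So for each even $n$, part (c) proves the conjecture for round souls in a set of codimensions of density
$1/4$. If $n\equiv 2\pmod 4$, for example, the condition is $k\equiv 3\pmod 4$. We fall short of a complete solution:
the general case of even $n$ is not decided here.

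The conjecture was proposed as a step towards Hopf's conjecture on $S^2\times S^2$, which Brendle and Hung have since
disproved~\cite{BH}. Positive curvature has also been constructed on $S^3\times S^3$~\cite{GFL} and on
$S^{15}\times S^{15}$~\cite{LPW}. For $2\leq n\leq 7$, Li and Petersen obtain it on $S^n\times S^n$ with both
projections Riemannian submersions~\cite{LP}. Part (a) therefore follows neither from the topology of the tube nor from
the mere existence of a Riemannian submersion onto the soul. It shows that, for odd $n$, none of these metrics occurs on a
small tube in $S^n\times\R^{n+1}$.

The closest earlier result is due to Speran\c{c}a~\cite{S}: a compact positively curved manifold has no Riemannian
foliation of odd codimension with bounded holonomy. Part (a) can be deduced from his theorem, once one notes that
Perelman's theorem~\cite{P} makes the holonomy of a tube bounded. We use his dual holonomy fields and his maximum
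principle, applied to all radii at once. Parts (b) and (c) need planes which are tilted away from the fibers. Their
curvature is given by an identity which is a finite-radius form of the soul inequalities of Strake and
Walschap~\cite{SW} and of Tapp~\cite{T}. We combine it with a Synge-type argument for (b), and with the computation of a
Stiefel--Whitney number for (c).

In Section~\ref{rigidity} we show that the rigidity of $S^2\times\R^2$ does not persist in high codimension: every
compact connected semisimple subgroup of $SO(k)$ is the normal holonomy group of a soul of $S^2\times\R^k$.

\section{The curvature of a tube}\label{tube}

Two lemmas are needed for the proof of Theorem~\ref{main}. Let $\nabla$ be the connection in the normal bundle of $\Soul$,
and $\RN$ its curvature. Fix $r\in(0,r_0)$. The map $E(V)=\exp(rV)$ is a diffeomorphism from the unit normal bundle onto
$S_r$.

Perelman's theorem~\cite{P} says that the metric projection $\pi:N\ra\Soul$ is a Riemannian submersion, and that a parallel
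unit normal field $V(t)$ along a geodesic $\gamma(t)$ of $\Soul$ exponentiates to a flat totally geodesic strip. In
particular, $c(t)=E(V(t))$ is a horizontal geodesic. Hence $\pi:S_r\ra\Soul$ is a Riemannian submersion, and $E$ carries
the horizontal distribution of $\nabla$ to the horizontal distribution of $\pi$.

To an orthonormal pair $(V,W)$ of normal vectors at a point of $\Soul$, we associate the vertical vector $\nu$ at $E(V)$
which is defined by
$$\lb\nu,dE(U)\rb=\lb W,U\rb\quad\text{for all normal vectors }U\perp V.$$
Let $u_r(V,W)=|\nu|^2$. This is a smooth positive function on the compact manifold of orthonormal pairs.

Now let $\gamma$ be a unit-speed geodesic of $\Soul$, let $X=\gamma'$, and let $V(t),W(t)$ be orthonormal parallel normal
fields along $\gamma$. We obtain a vertical field $\nu(t)$ along $c(t)=E(V(t))$, and we write $u_r(t)=|\nu(t)|^2$. Define
a field $\varphi$ along $\gamma$, tangent to $\Soul$, by
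\begin{equation}\label{phi}
\lb\varphi,Y\rb=-\tfrac12\lb\RN(X,Y)V,W\rb\quad\text{for all }Y\in T_{\gamma(t)}\Soul.
\end{equation}
Then $\varphi\perp X$. Notice that $\varphi$ is independent of $r$, and that it depends on $(V,W)$ only through the oriented
plane $V\wedge W$.

We identify vectors tangent to $\Soul$ with their horizontal lifts. Let $A=A_X$ be O'Neill's tensor of $\pi:S_r\ra\Soul$,
viewed as a map from horizontal to vertical vectors, and let $S=S_X$ be the shape operator of the fiber. We write $K_r$ and
$K_\Soul$ for the unnormalized sectional curvatures of $S_r$ and $\Soul$.

\begin{lem}\label{identity}
For every $Y\in T_{\gamma(t)}\Soul$,
$$K_r(X,Y+\nu)=K_\Soul(X,Y)+2\lb\varphi',Y\rb+|\varphi|^2+\tfrac12u_r''-3\,|AY+S\nu|^2.$$
\end{lem}

The case $Y=0$ is Speran\c{c}a's formula~\cite{S}.

\begin{proof}
Let $D$ be the covariant derivative of $S_r$ along $c$. A prime will denote the derivative which $D$ induces on the
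horizontal bundle and on the vertical bundle. On horizontal fields this is the covariant derivative of $\Soul$. For $H$
horizontal and $U$ vertical,
\begin{equation}\label{split}
DH=H'+AH,\qquad DU=U'-A^*U.
\end{equation}

If $U(t)\perp V(t)$ is a parallel normal field, then $\xi=dE(U)$ is the variation field of a family of horizontal lifts of
$\gamma$. So $\xi$ is a Jacobi field, and $\xi'=-S\xi$. Since $\lb\nu,\xi\rb=\lb W,U\rb$ is constant for each such $\xi$,
and $S$ is symmetric,
\begin{equation}\label{dual}
\nu'=S\nu.
\end{equation}
The vertical part of the bracket of the horizontal lifts of $X$ and $Y$ is $-dE(\RN(X,Y)V)$, and it also equals $2AY$.
Therefore
\begin{equation}\label{adj}
A^*\nu=\varphi.
\end{equation}

Applying~\eqref{split} twice to $\xi$ gives
$$R(\xi,X)X=-D^2\xi=\bigl[(A^*)'\xi-2A^*S\xi\bigr]+\bigl[AA^*\xi+S'\xi-S^2\xi\bigr].$$
The first bracket is horizontal and the second is vertical. Both sides are tensorial, and the fields $\xi$ span the vertical
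space, so we may substitute $\nu$ for $\xi$. By~\eqref{dual} and~\eqref{adj},
$$\varphi'=(A^*)'\nu+A^*S\nu,\qquad \tfrac12u_r''=\lb S'\nu,\nu\rb+2|S\nu|^2.$$
It follows that
\begin{align*}
\lb R(\nu,X)X,Y\rb&=\lb\varphi',Y\rb-3\lb S\nu,AY\rb,\\
\lb R(\nu,X)X,\nu\rb&=|\varphi|^2+\tfrac12u_r''-3|S\nu|^2.
\end{align*}
Together with O'Neill's formula $K_r(X,Y)=K_\Soul(X,Y)-3|AY|^2$, these prove the lemma.
\end{proof}

The function $u_r$ depends on the unknown geometry of the fibers. Along a closed geodesic it can be eliminated by
averaging.

\begin{lem}\label{closed}
Suppose that $\gamma$ is closed, of length $L$, and that the oriented plane $V\wedge W$ returns to itself after one period.
Suppose also that $\varphi=Y'$ for an $L$-periodic field $Y\perp X$ with
$$I(Y):=\int_0^L\bigl(|Y'|^2-K_\Soul(X,Y)\bigr)\,dt\geq 0.$$
Then, for every $r\in(0,r_0)$, the field $Y+\nu$ is parallel along $c$, and $K_r(X,Y+\nu)=0$.
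\end{lem}

\begin{proof}
Let $f(t)=K_r(X,Y+\nu)+3|AY+S\nu|^2$. Both summands are nonnegative. By Lemma~\ref{identity},
$$f=K_\Soul(X,Y)-|Y'|^2+\bigl(2\lb Y',Y\rb+\tfrac12u_r'\bigr)'.$$
The function in parentheses is bounded on $\R$, by compactness. Hence
$$\lim_{m\ra\infty}\frac1m\int_0^{mL}f\,dt=-I(Y)\leq 0.$$
After each period, the pair $(V,W)$ has rotated through a fixed angle within its plane. The orbit of a rotation returns to
each neighborhood of its starting point with positive frequency. So the limit would be positive if $f$ were positive
anywhere. We conclude that $f\equiv 0$. Finally, \eqref{split}, \eqref{dual} and \eqref{adj} give
$$D(Y+\nu)=(Y'-\varphi)+(AY+S\nu)=0.$$
\end{proof}

\section{Proof of Main Theorem}

\begin{proof}[Proof of Theorem~\ref{main}(a)]
Choose a continuous weight $\rho>0$ on $(0,r_0)$ such that $\int\rho(r)\|u_r\|_{C^2}\,dr<\infty$. Then
$u=\int\rho(r)u_r\,dr$ is a $C^2$ function on the manifold of orthonormal pairs. Suppose that it attains its maximum at a
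pair $(V,W)$ over $p\in\Soul$.

Since $n$ is odd, the skew form $\lb\RN(\cdot,\cdot)V,W\rb$ on $T_p\Soul$ has a unit vector $X$ in its kernel. Let $\gamma$
be the geodesic with $\gamma'(0)=X$, and extend $V$ and $W$ by parallel transport. Then $\varphi(0)=0$. At $t=0$,
Lemma~\ref{identity} with $Y=0$ gives $K_r(X,\nu)\leq\frac12u_r''(0)$, so
$$\int_0^{r_0}\rho(r)K_r(X,\nu)\,dr\leq\tfrac12u''(0)\leq0.$$
The integrand is continuous and nonnegative, so it vanishes for every $r$. Thus the single normal geodesic $\exp(rV)$ meets
every tube in a point which has a plane of zero curvature.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(b)]
Let $\gamma$ be a shortest noncontractible closed geodesic of $\Soul$. Then $I(Y)\geq0$ for every periodic field $Y\perp X$.

Suppose first that there is a nonzero periodic parallel field $Z\perp X$. Since $I(Z)\geq0$, we have $K_\Soul(X,Z)=0$.
O'Neill's formula then gives $K_r(X,Z)\leq0$, and we are done.

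Otherwise, parallel transport around $\gamma$ does not have $1$ as an eigenvalue on $X^\perp$. Every periodic field
perpendicular to $X$ is then the derivative of another such field. Since $k\geq3$, the normal holonomy of $\gamma$ has
either a nonreal eigenvalue or a repeated real one. In both cases it preserves an oriented plane $V\wedge W$. The
corresponding field $\varphi$ is periodic, so Lemma~\ref{closed} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(c)]
By part (a) we may assume that $n$ is even. After rescaling, $\Soul$ is the unit sphere in $\R^{n+1}$. Fix $p\in\Soul$, and
identify the normal spaces at $p$ and at $-p$ with $\R^k$. Let $\Gr$ and $\Gr^+$ be the Grassmannians of unoriented and of
oriented $2$-planes in $\R^k$. Their dimension is $d=2k-4$.

For $v$ in the unit sphere $S^{n-1}\subset T_p\Soul$, let $\gamma_v(t)=p\cos t+v\sin t$. Let $g(v)\in O(k)$ be the normal
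parallel transport from $p$ to $-p$ along $\gamma_v|_{[0,\pi]}$. The map $g:S^{n-1}\ra O(k)$ is a clutching map for the normal
bundle, so it is null-homotopic. After changing the identification at $-p$, it is homotopic to the constant map
$\mathrm{Id}$.

Given $\sigma\in\Gr^+$, transport it from $p$ along $\gamma_v|_{[-\pi,\pi]}$, and let $\varphi$ be the associated
field~\eqref{phi}. Its values lie in the fixed subspace $v^\perp\subset T_p\Soul\subset\R^{n+1}$, where covariant
differentiation along $\gamma_v$ is ordinary differentiation. Define
$$z(v,\sigma)=\int_{-\pi}^{\pi}\varphi(t)\,dt\in v^\perp.$$
If $-\sigma$ denotes $\sigma$ with the opposite orientation, then
\begin{equation}\label{odd}
z(-v,\sigma)=-z(v,\sigma)=z(v,-\sigma).
\end{equation}

It suffices to find a pair $(v,\sigma)$ such that
\begin{equation}\label{system}
g(v)\sigma=g(-v)\sigma\qquad\text{and}\qquad z(v,\sigma)=0.
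\end{equation}
Indeed, the first equation says that $\sigma$ returns to itself around the great circle $\gamma_v$, so that $\varphi$ is
$2\pi$-periodic. The second says that $\varphi=Y'$ for a periodic field $Y\perp X$, which we may choose to have mean zero.
Wirtinger's inequality gives $I(Y)=\int(|Y'|^2-|Y|^2)\geq0$, and Lemma~\ref{closed} finishes the proof.

We count the solutions of~\eqref{system} modulo $2$. All cohomology has $\Z_2$ coefficients. Let $\lambda$ be the
tautological line bundle over $\RP^{n-1}$, and let $\mu$ be the determinant of the tautological plane bundle over $\Gr$. We
use the same letters for their first Stiefel--Whitney classes. Set
$$\theta=\bigl\lb\, w_d(T\Gr\otimes\lambda)\;w_{n-1}(T\RP^{n-1}\otimes\mu),\,[\RP^{n-1}\times\Gr]\,\bigr\rb\in\Z_2.$$

\begin{claim}\label{count}
If $\theta=1$, then~\eqref{system} has a solution.
\end{claim}

\begin{proof}[Proof of Claim~\ref{count}]
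Consider the manifold of tuples $(v,\sigma,\tau_1,\tau_2,w)$, where $v\in S^{n-1}$, where $\sigma,\tau_1,\tau_2\in\Gr^+$,
and where $w\in v^\perp$. The two commuting involutions which send this tuple to
$$(-v,\sigma,\tau_2,\tau_1,-w)\qquad\text{and}\qquad(v,-\sigma,-\tau_1,-\tau_2,-w)$$
generate a free action of $\Z_2\times\Z_2$. The quotient is a bundle over $\RP^{n-1}\times\Gr$. In it, the equations
$\tau_1=\tau_2$ and $w=0$ define a compact submanifold $\Delta$ of codimension $d+n-1$, which is the dimension of the base.
By~\eqref{odd}, the formula
$$s(v,\sigma)=\bigl(v,\,\sigma,\,g(v)\sigma,\,g(-v)\sigma,\,z(v,\sigma)\bigr)$$
defines a section. It meets $\Delta$ exactly at the solutions of~\eqref{system}.

Deform $g$ to $\mathrm{Id}$, and scale $z$ to zero. This is a homotopy, through sections, from $s$ to
$s_0(v,\sigma)=(v,\sigma,\sigma,\sigma,0)$. The image of $s_0$ lies in $\Delta$. So the mod $2$ intersection number of $s$
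with $\Delta$ is the top Stiefel--Whitney number of the pullback under $s_0$ of the normal bundle of $\Delta$.

Upstairs, this pullback has fiber $T_\sigma\Gr^+\oplus v^\perp$. The first involution acts by $-1$ on both summands. The
second acts on the first summand by the differential of $\sigma\mapsto-\sigma$, and on the second summand by $-1$. The
pullback is therefore $(T\Gr\otimes\lambda)\oplus(T\RP^{n-1}\otimes\mu)$, and the intersection number is $\theta$.
\end{proof}

Write $k=2l+1$, and let $[\,\cdot\,]$ denote the extraction of a coefficient. For integers $l,j\geq0$, define
$$c(l,j)=[x^ly^{l-1}]\;(1+x)^l(1+y)^l(1+x+y)^{j-1},$$
computed in the power series ring $\Z_2[[x,y]]$. In particular $c(0,j)=0$.

\begin{claim}\label{number}
$\theta=c(l,n/2)+c(l,0)$.
\end{claim}

\begin{proof}[Proof of Claim~\ref{number}]
We have
$$w_d(T\Gr\otimes\lambda)=\sum_i\lambda^i\,w_{d-i}(\Gr),\qquad
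w_{n-1}(T\RP^{n-1}\otimes\mu)=\sum_{j=0}^{n-1}\binom nj\lambda^j\mu^{n-1-j}.$$
Collecting the coefficient of $\lambda^{n-1}$ in the product gives
$$\theta=\Bigl\lb\, w(\Gr)\cdot\frac{(1+\mu)^n-1}{\mu},\,[\Gr]\Bigr\rb,$$
where the fraction denotes a polynomial in $\mu$.

The manifold of ordered pairs of orthogonal lines in $\R^k$ is an $\RP^1$-bundle over $\Gr$. It is also the hypersurface in
$\RP^{k-1}\times\RP^{k-1}$ which is dual to $x+y$, where $x$ and $y$ are the generators of the two factors. On it, the
tautological plane bundle $\eta$ has total class $(1+x)(1+y)$, so $\mu=x+y$. Since $y$ restricts to the generator on each
fiber, every symmetric power series $q$ satisfies
$$\lb q,[\Gr]\rb=[x^{k-1}y^{k-1}]\;y\,(x+y)\,q=[x^{k-1}y^{k-2}]\;(x+y)\,q.$$
The bundle $T\Gr\oplus\mathrm{Hom}(\eta,\eta)$ is the sum of $k$ copies of $\eta$, so
$$w(\Gr)=(1+x)^k(1+y)^k(1+x+y)^{-2}.$$
Therefore
$$\theta=[x^{2l}y^{2l-1}]\;(1+x)^{2l+1}(1+y)^{2l+1}\bigl((1+x+y)^{n-2}+(1+x+y)^{-2}\bigr).$$
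Apart from one factor $(1+x)(1+y)$, this is a power series in $x^2$ and $y^2$. Only the term $y$ of that factor can
contribute. Replacing $x^2,y^2$ by $x,y$ now proves the claim.
\end{proof}

\begin{claim}\label{digits}
If $j$ is even, then $c(l,j)=c(\lfloor l/2\rfloor,j/2)$. If $j$ is odd, then $c(l,j)\equiv l\pmod 2$.
\end{claim}

\begin{proof}[Proof of Claim~\ref{digits}]
Let $l'=\lfloor l/2\rfloor$ and $j'=\lfloor j/2\rfloor$. Suppose that $j$ is even. The series which defines $c(l,j)$ is the
square of the series which defines $c(l',j')$, multiplied by
$$\begin{cases}
1+x+y&\text{if $l$ is even,}\\
(1+x)(1+y)(1+x+y)=1+x^2+y^2+xy+x^2y+xy^2&\text{if $l$ is odd.}
\end{cases}$$
A square contains only even powers of $x$ and $y$. So the only term of this factor which contributes to $x^ly^{l-1}$ is $y$
in the first case, and $xy^2$ in the second. In both cases we are left with the coefficient of $x^{2l'}y^{2l'-2}$ in the
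square, which is $c(l',j')$.

Suppose that $j$ is odd. If $l$ is even, then the whole series is a square, so $c(l,j)=0$. If $l$ is odd, the series is
$(1+x)(1+y)$ times a square, and only the term $x$ contributes. Thus
$$c(l,j)=[x^{l'}y^{l'}]\;(1+x)^{l'}(1+y)^{l'}(1+x+y)^{j'}
=\sum_{s,t\geq0}\binom{l'}{s}\binom{l'}{t}\binom{j'}{s+t}\binom{s+t}{s}.$$
The terms with $s\neq t$ cancel in pairs, and $\binom{2s}{s}$ is even for $s>0$. Only the term $s=t=0$ remains, so
$c(l,j)=1$.
\end{proof}

Repeated use of Claim~\ref{digits} gives $c(l,0)=c(0,0)=0$. If $2^a$ is the largest power of $2$ dividing $n$, it also gives
$$c(l,n/2)\equiv\lfloor l/2^{a-1}\rfloor=\lfloor k/2^a\rfloor\pmod2.$$
So $\theta=1$ precisely when $2^a$ occurs in the binary expansion of $k$. By Claim~\ref{count}, this completes the proof.
\end{proof}

\section{Rigidity at the soul}\label{rigidity}

Gromoll and Tapp showed that every nonnegatively curved metric on $S^2\times\R^2$ is a quotient of a product by a
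one-parameter group, and they asked for a classification on $S^n\times\R^k$~\cite{GT}. Theorem~\ref{main} produces flat planes
only along special geodesics. One might hope for a global restriction as well, such as reducibility of the normal connection
when $k$ is large. The gluing construction of Grove and Ziller~\cite{GZ} shows that there is none of this kind, even for
$n=2$.

\begin{prop}\label{holonomy}
Every compact connected semisimple subgroup $G\subset SO(k)$ is the normal holonomy group of a soul of some complete
nonnegatively curved metric on $S^2\times\R^k$.
\end{prop}

\begin{proof}
A semisimple Lie algebra is generated by two elements~\cite{K}. Generating pairs form an open set, and the elements of
$\mathfrak g$ which are tangent to circle subgroups are dense. So we may choose generators $Z_+,Z_-$ of $\mathfrak g$ with
$\exp(\pi Z_\pm)=1$. Let
$$L=G\times S^1,\qquad K_\pm=\{(\exp tZ_\pm,\,e^{it})\mid t\in\R\}\subset L,$$
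and consider the cohomogeneity one manifold
$$P=(L\times_{K_-}D^2)\cup_L(L\times_{K_+}D^2).$$
Its singular orbits have codimension two. Grove and Ziller~\cite{GZ} construct on such a manifold an $L$-invariant metric of
nonnegative curvature. In their metric there is a geodesic $\beta$, perpendicular to the orbits, whose endpoints have isotropy
groups $K_-$ and $K_+$.

The group $G$ acts freely on $P$, with quotient $S^2$. The clutching loop is a product of $\exp tZ_+$ and $\exp(-tZ_-)$,
$t\in[0,2\pi]$. Each of these traverses a closed curve twice, so the loop is null-homotopic in $SO(k)$; note that $k\geq3$
unless $G$ is trivial. Hence $N=P\times_G\R^k$ is diffeomorphic to $S^2\times\R^k$. The quotient of the product metric is
nonnegatively curved, the zero section is a soul, and its normal connection is associated to the connection $\omega$ of
$P\ra S^2$.

Let $\mathfrak h\subset\mathfrak g$ be the holonomy algebra of $\omega$ at a point of $\beta$, and let $P'$ be the holonomy
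bundle through that point. Since $\beta$ is horizontal, it lies in $P'$. The generator $\zeta$ of the $S^1$-action preserves
$\omega$. So the derivative of the function $\omega(\zeta):P\ra\mathfrak g$ in a horizontal direction $X$ is, up to sign, the
curvature of $\omega$ evaluated on $(\zeta,X)$. Along $P'$, this lies in $\mathfrak h$. The component $C$ of $\omega(\zeta)$
orthogonal to $\mathfrak h$ is therefore constant on $P'$. By equivariance it is fixed by the holonomy group, so
$[C,\mathfrak h]=0$.

At the endpoints of $\beta$ we have $\omega(\zeta)=-Z_\pm$. So the subalgebra $\mathfrak h+\R C$ contains both generators and
equals $\mathfrak g$. Then $C$ is central, hence zero, and $\mathfrak h=\mathfrak g$.
\end{proof}

Thus the normal holonomy group of a soul of $S^2\times\R^k$ can be all of $SO(k)$ for every $k\geq3$. For even $n$,
Conjecture~\ref{conj} cannot in general be reduced to a splitting of the normal bundle.

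\bibliographystyle{amsplain}
\begin{thebibliography}{99}

\bibitem{BH} S. Brendle and P.-K. Hung, \emph{A metric on $S^2\times S^2$ with positive sectional curvature},
arXiv:2608.19068.

\bibitem{CG} J. Cheeger and D. Gromoll, \emph{On the structure of complete manifolds of nonnegative curvature},
Ann. of Math. \textbf{96} (1972), 413--443.

\bibitem{GT} D. Gromoll and K. Tapp, \emph{Nonnegatively curved metrics on $S^2\times\R^2$},
Geom. Dedicata \textbf{99} (2003), 127--136.

\bibitem{GZ} K. Grove and W. Ziller, \emph{Curvature and symmetry of Milnor spheres},
Ann. of Math. \textbf{152} (2000), 331--367.

\bibitem{GW} L. Guijarro and G. Walschap, \emph{The metric projection onto the soul},
Trans. Amer. Math. Soc. \textbf{352} (2000), 55--69.

\bibitem{GFL} S. Guo, E. X. Fang and J. Lu, \emph{A metric with positive sectional curvature on $S^3\times S^3$},
arXiv:2609.11980.

\bibitem{K} M. Kuranishi, \emph{On everywhere dense imbedding of free groups in Lie groups},
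Nagoya Math. J. \textbf{2} (1951), 63--71.

\bibitem{LP} X. Li and P. Petersen, \emph{Positive sectional curvature on products of spheres with Riemannian submersions
onto both factors}, arXiv:2612.08416.

\bibitem{LPW} X. Li, P. Petersen and D. Wulle, \emph{Positive sectional curvature on $S^{15}\times S^{15}$},
arXiv:2612.38491.

\bibitem{P} G. Perelman, \emph{Proof of the soul conjecture of Cheeger and Gromoll},
J. Differential Geom. \textbf{40} (1994), 209--212.

\bibitem{S} L. D. Speran\c{c}a, \emph{On Riemannian foliations over positively curved manifolds},
J. Geom. Anal. \textbf{28} (2018), arXiv:1602.01046.

\bibitem{SW} M. Strake and G. Walschap, \emph{Connection metrics of nonnegative curvature on vector bundles},
Manuscripta Math. \textbf{66} (1990), 309--318.

\bibitem{T} K. Tapp, \emph{Conditions for nonnegative curvature on vector bundles and sphere bundles},
Duke Math. J. \textbf{116} (2003), 77--101.

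\end{thebibliography}

\end{document}
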